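\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\OS{\mathcal{OS}}
\newcommand\cF{\mathcal{F}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle #1|}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal exponents for evaluating the Jones and HOMFLY-PT polynomials}
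\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the strong exponential time hypothesis, we determine at every algebraic point the optimal dependence on the width of a link diagram of the time needed to evaluate the HOMFLY-PT polynomial. Apart from the classical polynomial-time points, the answer for width $2k$ is $N^{2k}$ at an $\mathfrak{sl}_N$ point with $q$ not a root of unity, $(\sin\frac{\pi N}{\ell}/\sin\frac{\pi}{\ell})^{2k}$ at an $\mathfrak{sl}_N$ point with $q^2$ of order $\ell$, and $k!$ at all other points. In particular, the transfer matrix algorithms for the Jones polynomial are optimal at each of its hard points. We also obtain the corresponding classification in terms of the number of crossings.
\end{abstract}

\maketitle

\section{Introduction}

Fix nonzero algebraic numbers $a,q$ with $q^2\ne1$. Put $A:=a^2$, $Q:=q^2$, $z:=q-q^{-1}$, and let $\ell\le\infty$ be the multiplicative order of $Q$. In this paper we determine how long it takes to evaluate the HOMFLY-PT polynomial $P$ of an oriented link at this one point. Here $P$ is normalized by $aP(L_+)-a^{-1}P(L_-)=zP(L_0)$ and $P(\text{unknot})=1$. Call the point
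\begin{itemize}
\item \emph{exceptional} if $A\in\{1,Q,Q^{-1}\}$, or if $\ell\in\{4,6\}$ and $A\in Q^{\Z}$;
\item \emph{integral} if it is not exceptional and $A=Q^N$ for some $N\in\Z$, chosen with $0<N<\ell$ when $\ell$ is finite;
\item \emph{generic} if $A\notin Q^{\Z}$.
\end{itemize}
Note that $a$ and $q$ may both be roots of unity at a generic point. At an integral point we set
\[
\rho:=|N|\quad\text{if }\ell=\infty,\qquad\qquad
\rho:=\frac{\sin(\pi N/\ell)}{\sin(\pi/\ell)}\quad\text{if }\ell<\infty .
\]
A diagram has \emph{width} $2k$ if the largest number of points in which it meets a horizontal line is $2k$. The optimal running times, up to polynomial factors, are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
point & width $2k$ & $n$ crossings\\
\midrule
exceptional & polynomial & polynomial\\
integral & $\rho^{2k}$ & $2^{\Theta(\sqrt n)}$\\
generic & $k!$ & $2^{\Theta(\sqrt n\log n)}$\\
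\bottomrule
\end{tabular}
\end{center}
The first row is classical. In the other two rows, the entry for width cannot be replaced by its $(1-\eta)$-th power for any $\eta>0$ unless the strong exponential time hypothesis (SETH) fails (Theorem~\ref{width}). The lower bounds for crossings hold under the exponential time hypothesis (ETH); see Theorem~\ref{crossings}. Thus the quantum group specializations are the only evaluations that can be computed in time singly exponential in the width. For the Jones polynomial, the optimal base is $2$ away from roots of unity and $2\cos(\pi/\ell)$ at a root of unity of order $\ell\notin\{1,2,3,4,6\}$ (Corollary~\ref{jones}).

The study of the complexity of individual evaluations goes back to Jaeger, Vertigan and Welsh \cite{JVW90}. By their work and that of Vertigan, evaluation takes polynomial time at the exceptional points and is \#P-hard elsewhere; see \cite{Wel93,Ver05}. This dichotomy does not distinguish among the hard points, although the known algorithms do. Those for Reshetikhin--Turaev invariants are singly exponential in the width \cite{Mar19}, whereas those that apply at a general point are superexponential \cite{MS90,Bur18,MQ25}. The closest earlier lower bounds known to us concern the Tutte polynomial. Brand, Dell and Roth \cite{BDR19} completed an exponential-time version of the dichotomy of \cite{JVW90}. Mannens and Nederlof \cite{MN23} divided the integer points into polynomial, singly exponential and superexponential ones with respect to cutwidth and treewidth. These theorems allow nonplanar graphs, so they do not give lower bounds for link invariants.

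The upper bounds for width come from standard transfer matrix methods, recalled in Section~\ref{sec:transfer}. The lower bounds have two ingredients. In Section~\ref{sec:sums} we show that, at any point that is not exceptional, an arbitrary \emph{linear combination} of tangles can be simulated by actual tangles. The proof encodes each summand by one optional band, and it needs neither semisimplicity nor the density of a braid group representation. In Section~\ref{sec:registers} we use this to store bits in bundles of strands. At a generic point, $2d$ strands hold about $d\log_2d$ bits. These can be read by a diagram of polynomial size because $A^{-1}$ is not an eigenvalue of any Jucys--Murphy element. The reductions from satisfiability are given in Section~\ref{sec:main}.

Several ideas are taken from earlier work. Interpolation by iterating a gadget is the method of \cite{JVW90}, and we use Curticapean's block version of it \cite{Cur18}. Encoding a bit in four strands is standard in topological quantum computation \cite{FLW02,Kup15}. Packing groups of variables into the states of a cut comes from \cite{LMS18a}, and the use of permutations for superexponential lower bounds from \cite{LMS18b}. Curticapean, Lindzey and Nederlof \cite{CLN18} converted the rank of a connection matrix into a SETH lower bound for counting Hamiltonian cycles, and our argument at integral points follows that principle.

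\section{The skein category}\label{sec:skein}

In this section we set up notation and make the calculations in which the hypothesis on $(a,q)$ is used. \emph{For the rest of the paper, the point is not exceptional.} Put $\delta:=(a-a^{-1})/z$. Then
\begin{equation}\label{delta}
\delta\ne0,\qquad \delta^2-1=z^{-2}(aq-a^{-1}q^{-1})(aq^{-1}-a^{-1}q)\ne0 .
\end{equation}
All computations are exact and take place in a fixed number field $\kk\subset\mathbb{C}$ containing $a$ and $q$. Implied constants may depend on $a$ and $q$.

The computational problem is unchanged if we apply a Galois automorphism to $(a,q)$ or replace $q$ by $-q^{-1}$. Changing the sign of $a$ or of $q$ multiplies $P$ by $(-1)^{c-1}$ on links with $c$ components. So at an integral point we may and will assume that $a=q^N$ with $N\ge2$, and that $q=e^{\pi i/\ell}$ if $\ell<\infty$.

\subsection*{Diagrams}
Let $\OS$ be the HOMFLY-PT skein category. This is the $\kk$-linear ribbon category whose objects are words in $\up$ and $\dn$, with unit object $\one$ the empty word. Its morphisms are linear combinations of framed oriented tangles, modulo the relations that $L_+-L_-=zL_0$, that a positive curl equals $a$, and that a circle equals $\delta$. A link diagram of writhe $w$ has value $a^w\delta P\in\End(\one)=\kk$. By \eqref{delta}, computing this value is equivalent to evaluating $P$.

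The space $\Hom(X,Y)$ has a basis consisting of one tangle, with the least possible number of crossings, for each oriented matching of the boundary points \cite{Tur90,Bru17}. In particular, $\End(\up^d)$ is the Hecke algebra $H_d$. It is generated by the positive crossings $\sigma_i$, which satisfy $\sigma_i^2=z\sigma_i+1$, and it has the standard basis $\{T_w:w\in\mathfrak S_d\}$. Applying $H_d$ to $d$ nested cups gives an identification
\begin{equation}\label{bend}
H_d\cong\Hom(\one,R_d),\qquad R_d:=\up^d\dn^d .
\end{equation}
Let $U:=\up\dn$. The algebra $\End(U)$ has basis $1,e$, where $e$ is a cap followed by a cup, and $e^2=\delta e$. In the additive Karoubi envelope we have $U=\one\oplus G$, where $G$ is the image of $1-e/\delta$. Note that $\End(G)=\kk$ and $\dim G=\delta^2-1$.

A \emph{Morse diagram} is a stack of slices, each consisting of one crossing, cup or cap together with vertical strands. Its \emph{length} is the number of slices, and its \emph{width} is the largest number of strands between two slices. Given a set $\cF$ of morphisms, an \emph{$\cF$-network} is defined in the same way, except that a slice may instead contain a coupon labelled by an element of $\cF$.

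\subsection*{The Markov trace}
Let $\Tr\colon H_d\to\kk$ be given by closing all strands. Let $\tau$ be the coefficient of $T_1$, so that $\tau(T_{v^{-1}}T_w)=\delta_{v,w}$. The Jucys--Murphy elements are $J_1:=1$ and $J_{i+1}:=\sigma_iJ_i\sigma_i$. The element $J_i$ commutes with $H_{i-1}$, and
\begin{equation}\label{minpoly}
f_i(J_i)=0,\qquad\text{where } f_i(t):=\prod_{-i<c<i}(t-Q^c).
\end{equation}
Indeed, this holds when $q$ is an indeterminate by the seminormal form, hence in every specialization. Let $\pr\colon H_d\to H_{d-1}$ be the bimodule projection with kernel $H_{d-1}\sigma_{d-1}H_{d-1}$, and put
\[
\zeta_i:=az^{-1}(J_i-A^{-1}).
\]
The next lemma is known; see \cite{TZ25} and the references there.

\begin{lem}\label{markov}
Closing the last strand of $h\in H_d$ gives $\pr(\zeta_dh)$. Hence $\Tr(h)=\tau(\zeta_1\cdots\zeta_dh)$.
\end{lem}

\begin{proof}
By induction, $J_d=1+z\sum_{j<d}T_{(j\,d)}$. Also $J_d\sigma_{d-1}=zJ_d+\sigma_{d-1}J_{d-1}$. Thus $\pr(J_d)=1$ and $\pr(J_d\sigma_{d-1})=z$, which gives $\pr(\zeta_d)=\delta$ and $\pr(\zeta_d\sigma_{d-1})=a$. So the two bimodule maps in the first assertion agree on the generators $1$ and $\sigma_{d-1}$. The second assertion follows by induction, since $\tau\circ\pr=\tau$.
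\end{proof}

\begin{lem}\label{rank}
Let $r(d)$ be the rank of the bilinear form $\Tr(gh)$ on $H_d$. At an integral point, $r(d)^{1/2d}\to\rho$ as $d\to\infty$.
\end{lem}

\begin{proof}
By \cite{Wen88}, the quotient of $H_d$ by the radical of this form is semisimple. Its simple modules are indexed by the partitions $\lambda$ of $d$ with at most $N$ rows and $\lambda_1-\lambda_N\le\ell-N$. The dimension $n_\lambda$ of such a module is the number of ways to build $\lambda$ box by box through partitions of this kind. So $r(d)=\sum_\lambda n_\lambda^2$, a sum with $d^{O(1)}$ terms, and it suffices to show that $\sum_\lambda n_\lambda$ equals $\rho^d$ up to a polynomial factor.

If $\ell=\infty$, this follows from Schur--Weyl duality for $(\mathbb C^N)^{\otimes d}$. If $\ell<\infty$, then $\rho^d=\Tr(1)=\sum_\lambda n_\lambda\dim_q\lambda$. The quantum dimensions $\dim_q\lambda$ are positive and take only finitely many values, so the claim follows in this case too.
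\end{proof}

\subsection*{Encircling loops}
Let $\omega_X\in\End(X)$ be the identity of $X$ encircled by a zero-framed loop that links upward strands positively. Let $\bar\omega_X$ be the same with the loop reversed, and let $\theta_X$ be the full twist. These are natural endomorphisms of the identity functor, and a loop colored by $G$ acts as $\omega\bar\omega-1$.

Unhooking the loop from the first strand by the skein relation, as in \cite{Mor02}, gives
\[
\omega_{\up X}=1\otimes\omega_X+za\,m_X,\qquad
\bar\omega_{\up X}=1\otimes\bar\omega_X-za^{-1}m_X^{-1},
\]
where $m_X$ is the double braiding of $\up$ with $X$. In particular,
\begin{equation}\label{upup}
\omega_{\up\up}=\delta+za(1+\sigma^2),\qquad
\bar\omega_{\up\up}=\delta-za^{-1}(1+\sigma^{-2}).
\end{equation}
Reversing all orientations exchanges $\omega$ and $\bar\omega$. Write $\equiv$ for congruence modulo sums of morphisms that factor through shorter words. In a braid, a crossing of an upward and a downward strand can be switched modulo such morphisms. Hence
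\begin{gather}
\omega_U\equiv\bar\omega_U\equiv\delta(1+z^2),\qquad\theta_U\equiv A,\label{updown}\\
\omega_{R_2}\equiv\delta+za(1+\sigma^2\otimes1)-za^{-1}(1+1\otimes\sigma^{-2}),\qquad
\theta_{R_2}\equiv A^2\,\sigma^2\otimes\sigma^2.\label{four}
\end{gather}
The scalars in \eqref{updown} are the eigenvalues on $G$. On the summand $\one$ of $U$, the eigenvalues of $\omega,\bar\omega,\theta$ are $\delta,\delta,1$.

\begin{lem}\label{local}
Regard a crossing as a tangle with four ends. There are two adjacent ends such that the crossing, and the crossing with a $G$-colored loop around these two ends, span the two-dimensional space of all morphisms with the same boundary.
\end{lem}

\begin{proof}
A crossing is invertible both as a morphism $\up\up\to\up\up$ and, after rotation, as a morphism $\up\dn\to\dn\up$. So it suffices to show that $\omega\bar\omega$ is not a scalar on one of $\up\up$ and $U$. On $U$ its eigenvalues are $\delta^2$ and $\delta^2(1+z^2)^2$. These differ unless $z^2=-2$, that is, unless $\ell=4$.

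The eigenvalues of $\sigma^2$ are $Q^{\pm1}$. By \eqref{upup}, the difference of the two eigenvalues of $\omega\bar\omega$ on $\up\up$ is
\begin{equation}\label{diff}
(A-A^{-1})(Q-Q^{-1}).
\end{equation}
When $\ell\in\{4,6\}$ this is nonzero, since then $\pm1\in Q^{\Z}$ and $A\notin Q^{\Z}$.
\end{proof}

\begin{lem}\label{powers}
There are tangles $u_0,u_1,\dotsc\in\End(U)$, any two of which are linearly independent, such that $u_j$ has a Morse diagram of length $O(j+1)$ and width $O(1)$.
\end{lem}

\begin{proof}
Rotating and composing with a crossing gives a linear isomorphism $\End(\up\up)\cong\End(U)$ that takes tangles to tangles. So it is enough to find a tangle in either algebra having two nonzero eigenvalues whose ratio is not a root of unity, and to take its powers.

If $Q$ is not a root of unity, take $\sigma$, whose eigenvalues are $q$ and $-q^{-1}$. If $A$ is not a root of unity, take $\theta_U$. Suppose then that both are roots of unity. If $\ell\notin\{4,6\}$, take $\omega_U$, for which the ratio $1+z^2=Q-1+Q^{-1}$ is real and different from $0,\pm1$.

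If $\ell\in\{4,6\}$, take $\omega_{\up\up}$, with eigenvalues $\lambda_\pm=\delta+za(1+Q^{\pm1})$. Their complex conjugates are the corresponding eigenvalues of $\bar\omega_{\up\up}$, so $|\lambda_+|^2-|\lambda_-|^2$ is the nonzero number \eqref{diff}. Finally, $\lambda_\pm=0$ would mean that $A^{-1}=1+z^2(1+Q^{\pm1})$. For $\ell=4$ the right side has absolute value $\sqrt5$, and for $\ell=6$ it equals $-Q^{\pm1}\in Q^{\Z}$. Both are impossible.
\end{proof}

\begin{lem}[Neck cutting]\label{neck}
There is a polynomial $\pi\in\kk[x,y]$ such that $\pi(\omega,\theta)$ is the identity on $\one$ and equals $(\delta^2-1)^{-1}\,\mathrm{cup}\circ\mathrm{cap}$ on $G\otimes G^*$.
\end{lem}

\begin{proof}
The right sides of \eqref{four} lie in the commutative algebra $H_2\otimes H_2$. The eigenvalues of the first are
\[
\delta+z(1+t)(a-a^{-1}t^{-1})\quad\text{and}\quad\delta+z(1+t)(a-a^{-1}),\qquad t=Q^{\pm1}.
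\]
If $Q\ne-1$, none of these equals $\delta$. If $Q=-1$, the only eigenvalue of the second is $A^2$, and $A^2\ne1$ because $A\notin\{1,Q\}$. In either case a characteristic polynomial provides $f\in\kk[x,y]$ with $f(\delta,1)\ne0$ and $f(\omega,\theta)_{R_2}\equiv0$.

Let $\pi$ be the scalar multiple of $(x-\delta(1+z^2))f$ with $\pi(\delta,1)=1$. Every relevant word shorter than $R_2$ is isomorphic to $U$ or to $\one$. So naturality and \eqref{updown} show that $\pi(\omega,\theta)_{R_2}$ is a sum of morphisms factoring through $\one$. The same is then true on the summand $G\otimes G^*$ of $U\otimes U^*\cong R_2$. Since $\End(G)=\kk$, the cup spans $\Hom(\one,G\otimes G^*)$ and the cap spans $\Hom(G\otimes G^*,\one)$. Thus $\pi(\omega,\theta)_{G\otimes G^*}$ is a multiple of $\mathrm{cup}\circ\mathrm{cap}$. By naturality it fixes the cup, which determines the scalar.
\end{proof}

\section{Transfer matrices}\label{sec:transfer}

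Define $\Gamma(k):=\rho^{2k}$ at an integral point and $\Gamma(k):=k!$ at a generic point. The algorithms in this section are the usual vertex model, path model and Hecke algebra computations; cf.\ \cite{Mar19,AJL09,MS90}. We include them in order to record their running times on Morse diagrams.

\begin{lem}\label{upper}
The value of a closed Morse diagram of length $n$ and width $2k$ can be computed in time $\Gamma(k)\,n^{O(1)}$.
\end{lem}

\begin{proof}
We read the diagram from bottom to top, keeping the vector defined by the part already read. In each case below, the coefficients of this vector have $n^{O(1)}$ bits, so it suffices to count arithmetic operations.

At an integral point, the value is the Reshetikhin--Turaev invariant for the vector representation $V$ of $U_q(\mathfrak{sl}_N)$, up to a factor determined by the writhe \cite{Tur90}. If $\ell=\infty$, the vector lies in a tensor product of at most $2k$ copies of $V$ and $V^*$. Each slice involves at most two tensor factors, so it costs $O(N^{2k})$ operations.

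If $\ell<\infty$, we compute the same invariant in the fusion category of $\mathfrak{sl}_N$ at level $\ell-N$; see \cite{TW93,Bla00}. This is a semisimple ribbon category with finitely many simple objects, defined over a number field, in which $V$ has Frobenius--Perron dimension $\rho$. Tensoring a simple object with $V$ or $V^*$ is multiplicity free. For $X_i\in\{V,V^*\}$, the space $\Hom(\one,X_1\otimes\dots\otimes X_j)$ has dimension at most $\rho^j$. It has a basis indexed by sequences of simple objects $\one=\lambda_0,\dots,\lambda_j=\one$ with $\lambda_i\subseteq\lambda_{i-1}\otimes X_i$. A slice changes such a sequence only locally, with coefficients from a fixed finite table. So its matrix has $O(1)$ nonzero entries in each column.

Now consider a generic point. Let $X$ be a word with $d$ letters of each kind. Identify $\Hom(\one,X)$ with $H_d$ using \eqref{bend} and the shuffle braid $R_d\to X$ in which upward strands pass over downward ones. The slices then act as follows.
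\begin{itemize}
\item A crossing of two upward (resp.\ downward) strands acts as left (resp.\ right) multiplication by some $\sigma_i^{\pm1}$.
\item A crossing of an upward strand over a downward one acts as the identity.
\item A cup can be slid to the middle of $R_d$, between the layer of upward strands and the layer of downward ones. Up to a power of $a$, it therefore acts as the inclusion $H_d\subset H_{d+1}$ followed by $O(d)$ multiplications by elements $\sigma_i^{\pm1}$.
\item Similarly, a cap acts as $O(d)$ such multiplications followed by $h\mapsto\pr(\zeta_dh)$; see Lemma~\ref{markov}.
\item A crossing of a downward strand over an upward one reduces to the previous three cases by the skein relation.
\end{itemize}
In the basis $\{T_w\}$, each of these costs $k!\,k^{O(1)}$ operations.
\end{proof}

\section{Linear combinations of tangles}\label{sec:sums}

In this section we reduce the evaluation of $\cF$-networks to the evaluation of links. A coupon labelled by an element of $\End(U)$ will be called a \emph{switch}. Let $\varepsilon$ be an indeterminate.

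\begin{lem}\label{gadget}
For every nonzero morphism $g$ of $\OS$ there is a network with value $\varepsilon g+O(\varepsilon^2)$, all of whose coupons are switches with labels in $\End(U)+\varepsilon\End(U)$.
\end{lem}

\begin{proof}
Bending and braiding the ends, we may assume that $g\in\Hom(\one,R_d)$. Let $D_1$ be the diagram obtained by applying a reduced word for the longest element of $\mathfrak S_d$ to $d$ nested cups. Every $T_w$ is obtained from $D_1$ by smoothing some of its crossings. Let $D_0$ be the closure of the switch $1-\delta e$, drawn with a cancelling pair of crossings between its two strands. Its value is $\delta^2-\delta^2=0$. So the split union $D:=D_1\sqcup D_0$ has value zero.

\emph{Step 1: $g$ is a linear combination of values of ribbon graphs $D\cup L$, where $L$ is a $G$-colored link in the complement of $D$.} By Lemma~\ref{local}, the span of these values contains everything obtained from $D$ by replacing crossings with arbitrary morphisms having the same boundary. In this way we can turn $D_1$ into any $T_w$. At the same time we can turn the pair of crossings in $D_0$ into $e$. This changes $D_0$ into the closure of $e(1-\delta e)$, whose value is $\delta(1-\delta^2)\ne0$. So the span is all of $\Hom(\one,R_d)$.

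\emph{Step 2: we can write
\begin{equation}\label{bands}
g=\sum_i c_i\,(D\cup K_i\cup C_i),\qquad c_i\in\kk,
\end{equation}
where $K_i$ is a $U$-colored framed knot, and $C_i$ is a set of zero-framed $\up$-colored circles bounding small disjoint discs that miss $D$.} It suffices to treat one term $D\cup L$ from Step 1. Since $D$ has value zero, we may assume that $L$ has $r\ge1$ components. Join them by $r-1$ bands that miss $D$ and respect orientations, obtaining a knot $K$. Each band contributes a \emph{neck}, consisting of two antiparallel arcs of $K$.

Color $K$ by $U$ and insert $\pi(\omega,\theta)$ in every neck. When $\pi$ is expanded into monomials, the powers of $\theta$ twist the necks and the powers of $\omega$ add circles around them. So we obtain a sum of the form \eqref{bands}. On the other hand, the value of each term is additive in the color of the knot, and $U=\one\oplus G$. The color $\one$ contributes the value of $D$, which is zero. By Lemma~\ref{neck}, the color $G$ contributes a nonzero multiple of $D\cup L$.

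\emph{Step 3.} Place all the $K_i\cup C_i$ in the complement of a single copy of $D$. After isotoping each of them separately, we may assume that they are disjoint and that the discs bounded by $C_i$ meet nothing other than $K_i$. Insert the switch $e+\varepsilon t_i1$ in $K_i$, where $t_i\in\kk$, and expand.

Since $e/\delta$ is the projection of $U$ onto $\one$, choosing the term $e$ on $K_i$ deletes $K_i$ and gives a factor $\delta$. The circles $C_i$ then split off, so the total factor is $\delta^{1+|C_i|}$. The constant term in $\varepsilon$ is therefore a multiple of the value of $D$, so it is zero. The coefficient of $\varepsilon$ is
\[
\sum_i t_i\Big(\prod_{j\ne i}\delta^{1+|C_j|}\Big)(D\cup K_i\cup C_i).
\]
As $\delta\ne0$, we can choose the $t_i$ so that this equals \eqref{bands}. A $U$-colored knot is a pair of ordinary strands, so putting this ribbon graph in Morse position gives the required network.
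\end{proof}

\begin{theo}\label{simulate}
Fix a finite set $\cF$ of nonzero morphisms. Consider a closed $\cF$-network of length $M$ and width $w$, with $n$ crossings and $s$ coupons, and an integer $1\le b\le s$. The value of the network can be computed in time $(b+1)^{O(s/b)}M^{O(1)}$ from the values of $(b+1)^{O(s/b)}$ Morse diagrams of links. These diagrams can be constructed in the same time, and each has length $M+O(sb)$, width $w+O(1)$, and $n+O(sb)$ crossings. The implied constants depend on $\cF$.
\end{theo}

\begin{proof}
Replace each coupon by its network from Lemma~\ref{gadget}. The result has $O(s)$ switches, carrying $O(1)$ different labels. Its value is a polynomial in $\varepsilon$ of degree $O(s)$, and we want the coefficient of $\varepsilon^s$.

Following \cite{Cur18}, divide the switches into $O(s/b)$ blocks, each consisting of at most $b$ switches with the same label. Relabel all switches in the $i$-th block by a variable element $v_i$ of the two-dimensional space $\End(U)$. The value becomes a homogeneous polynomial of degree at most $b$ in each $v_i$. By Lagrange interpolation for binary forms, it is determined by its values at the points where every $v_i$ is one of the tangles $u_0,\dots,u_b$ of Lemma~\ref{powers}. There are $(b+1)^{O(s/b)}$ such points, and each gives a link diagram of the stated size.

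Finally, substitute the original labels in the interpolation formula and extract the coefficient of $\varepsilon^s$. All numerators involved, and a common denominator, have $M^{O(1)}$ bits.
\end{proof}

\section{Registers}\label{sec:registers}

Let $B:=U\otimes U$. In the bases of crossingless matchings, the pairing between $\Hom(B,\one)$ and $\Hom(\one,B)$ has matrix $\left(\begin{smallmatrix}\delta^2&\delta\\ \delta&\delta^2\end{smallmatrix}\right)$, which is invertible by \eqref{delta}. Fix a basis $\ket0,\ket1$ of $\Hom(\one,B)$ and the dual basis $\bra0,\bra1$ of $\Hom(B,\one)$. For $x\in\{0,1\}^m$, define $\ket x$ and $\bra x$ by taking tensor products. We call a $B$-colored strand a \emph{wire}.

Any matrix $F$ with rows and columns indexed by bit strings defines a morphism $\sum F_{y,x}\ket y\bra x$. In particular, a finite set $\cF_0$ of coupons allows us to create the states $\ket0$, $\ket1$ and $\ket0+\ket1$, to copy a bit, to apply NOT and OR, to \emph{discard} a bit by $\bra0+\bra1$, and to \emph{test} a bit by $\bra1$.

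By naturality of the braiding, a morphism with source $\one$ passes freely across any strands. So crossings act on tensor products of such morphisms by permuting the factors. Consequently, an $\cF_0$-network built from a Boolean circuit acts on the vectors $\ket x$ as that circuit does.

\begin{defin}
A \emph{register} of \emph{size} $d$ and \emph{capacity} $m$ is a pair of morphisms $\Enc\colon B^{\otimes m}\to R_d$ and $\Dec\colon R_d\to B^{\otimes m}$ such that, for some $\kappa\in\kk^\times$,
\[
\Dec\circ\Enc\ket x=\kappa\ket x\qquad\text{for all }x\in\{0,1\}^m .
\]
\end{defin}

\begin{lem}\label{smallreg}
At an integral point, for each $\eta>0$ there is a register whose size and capacity satisfy $2d\log_2\rho\le(1+\eta)m$.
\end{lem}

\begin{proof}
Let $m:=\lfloor\log_2r(d)\rfloor$. By the definition of $r(d)$, there are $v_x\in\Hom(\one,R_d)$ and $v^x\in\Hom(R_d,\one)$, for $x\in\{0,1\}^m$, with $v^yv_x=\delta_{x,y}$. Put $\Enc:=\sum_xv_x\bra x$ and $\Dec:=\sum_x\ket xv^x$. Since $\rho>1$, Lemma~\ref{rank} gives the inequality for large $d$.
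\end{proof}

At a generic point the size of a register must grow with the input. So $\Enc$ and $\Dec$ have to be assembled from a fixed set of coupons.

\begin{lem}\label{bigreg}
At a generic point, there is a finite set $\cF\supseteq\cF_0$ with the following property. For each $d\ge2$ one can construct, in time $d^{O(1)}$, two $\cF$-networks of length $O(d^5)$ and width $O(d\log d)$ that form a register of size $d$ and capacity
\[
m=\sum_{i=2}^d\lfloor\log_2i\rfloor=(1+o(1))\,d\log_2d .
\]
\end{lem}

\begin{proof}
For $h\in H_d$, define the controlled morphism
\[
C(h):=\ket0\bra0\otimes1+\ket1\bra1\otimes h\in\End(B\otimes\up^d).
\]
Let $\cF$ consist of $\cF_0$, the morphism $C(\sigma)\in\End(B\otimes\up\up)$, the morphisms $C(c)\in\End(B)$ for $c\in\{-1,Q,Q^{-1},A^{-1}\}$, and
\[
S:=\ket{00}\bra0+(\ket{10}+\ket{01})\bra1,\qquad
S':=\ket0\bra{00}+\ket1(\bra{10}+\bra{01}).
\]
We obtain $C(\sigma_i)$ by moving the control wire across $O(d)$ strands and back. We obtain $C(hh')$ by composing $C(h)$ and $C(h')$. To obtain $C(h+h')$, apply $S$, let the first wire control $h$ and the second control $h'$, and then apply $S'$. Thus an expression for $h$ in the $\sigma_i$ and the four scalars, with $t$ symbols and with sums nested to bounded depth, gives a network for $C(h)$ of length $O(td)$ using $O(1)$ wires. Supplying the control $\ket1$ and discarding it afterwards gives a network for $h$.

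We apply this to $Y:=Y_1\cdots Y_d$, where
\[
Y_i:=\sum_{-i<j<i}\ \prod_{-i<c<j}(J_i-Q^c)\prod_{j<c<i}(A^{-1}-Q^c).
\]
This expression for $Y$ has $O(d^4)$ symbols, so the network has length $O(d^5)$. Telescoping and \eqref{minpoly} give
\[
(J_i-A^{-1})Y_i=f_i(J_i)-f_i(A^{-1})=-f_i(A^{-1}).
\]
This is a nonzero scalar because $A\notin Q^{\Z}$. Hence $\kappa:=\zeta_1\cdots\zeta_dY$ is a nonzero scalar, and Lemma~\ref{markov} gives
\begin{equation}\label{dual}
\Tr(Y\,T_{v^{-1}}T_w)=\kappa\,\delta_{v,w}\qquad(v,w\in\mathfrak S_d).
\end{equation}

Read $x\in\{0,1\}^m$ as a list of integers $c_2,\dots,c_d$, where $c_i$ has $\lfloor\log_2i\rfloor$ binary digits, so that $0\le c_i<i$. Define $w(x)\in\mathfrak S_d$ by
\[
T_{w(x)}=t_2t_3\cdots t_d,\qquad t_i:=\sigma_{i-1}\sigma_{i-2}\cdots\sigma_{i-c_i}.
\]
This is the standard normal form for permutations, so the word is reduced and $x\mapsto w(x)$ is injective. The letter $\sigma_{i-j}$ occurs in $t_i$ exactly when $c_i\ge j$. We can compute this condition from copies of the bits of $c_i$ by a circuit of size $O(\log d)$, use it to control $\sigma_{i-j}$, and then discard it. Doing so for all $O(d^2)$ letters, in the appropriate order, applies $T_{w(x)}$ or $T_{w(x)^{-1}}$ to $\up^d$ and leaves $\ket x$ unchanged. These networks have length $O(d^5)$, including the crossings needed to move the wires.

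Let $\Enc$ create $d$ nested cups, apply $T_{w(x)}$, and discard $x$. Let $\Dec$ create $\sum_y\ket y=(\ket0+\ket1)^{\otimes m}$, apply $T_{w(y)^{-1}}$ and then $Y$ to the upward strands of $R_d$, and close $R_d$ with nested caps. By \eqref{dual}, $\Dec\circ\Enc\ket x=\kappa\ket x$.
\end{proof}

\section{Classification theorems}\label{sec:main}

We now prove the results summarized in the introduction. Recall from \cite{IP01,IPZ01} the two hypotheses. SETH asserts that for each $\eta>0$ there is a $j$ such that $j$-SAT with $\nu$ variables cannot be solved in time $O(2^{(1-\eta)\nu})$. ETH asserts that, for some $c>0$, $3$-SAT cannot be solved in time $O(2^{c\nu})$. By the sparsification lemma of \cite{IPZ01}, ETH implies that $3$-SAT with $\mu$ occurrences of literals cannot be solved in time $2^{o(\mu)}$.

\begin{theo}\label{width}
Let $(a,q)$ be integral or generic, and let $\Gamma(k)$ be $\rho^{2k}$ or $k!$ accordingly. For links given by Morse diagrams of length $n$ and width $2k$, the HOMFLY-PT polynomial can be evaluated at $(a,q)$ in time $\Gamma(k)\,n^{O(1)}$. Assuming SETH, it cannot be evaluated in time $\Gamma(k)^{1-\eta}\,n^{O(1)}$ for any $\eta>0$.
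\end{theo}

\begin{proof}
The first assertion is Lemma~\ref{upper}. Suppose that a faster algorithm exists, with $0<\eta<1$. Let $\varphi$ be a $j$-CNF formula in $\nu$ variables. We may assume that it has $O(\nu^j)$ clauses. Take a register of size $d$ and capacity $m$, to be chosen below. Adding unused variables if necessary, divide the variables into $t:=\lceil\nu/m\rceil$ groups of size $m$.

We build a closed network as follows. For one group after another, create $(\ket0+\ket1)^{\otimes m}$ and apply $\Enc$. The state is now
\[
\sum_{x^1,\dots,x^t}\Enc\ket{x^1}\otimes\dots\otimes\Enc\ket{x^t},
\]
with one summand for each assignment. Next, for each clause, create a new wire in the state $\ket0$. For each literal of the clause, apply $\Dec$ to the register containing its variable, replace the bit on the new wire by its OR with the literal, and apply $\Enc$ again. Then test the new wire. This removes the summands that violate the clause and multiplies the others by a common power of $\kappa$. Finally, decode the registers one at a time and discard their bits.

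The value of this network is a nonzero multiple of the number of satisfying assignments. At most one register is decoded at any level, so the width is $2dt$ plus the space needed to work on one register. In both cases below the network has length $\nu^{O(1)}$, and its coupons come from a finite set independent of $\varphi$. Theorem~\ref{simulate} with $b=s$ then computes its value from $\nu^{O(1)}$ link diagrams of length $\nu^{O(1)}$, increasing the width by $O(1)$. Let $2k$ be the largest width of these diagrams.

At an integral point, take a fixed register from Lemma~\ref{smallreg} and treat $\Enc$ and $\Dec$ as coupons. Then $k\le d\nu/m+O(1)$, so $\rho^{2k}=O(2^{(1+\eta)\nu})$.

At a generic point, take the register of Lemma~\ref{bigreg} with $d:=\lfloor\nu/\log^3\nu\rfloor$. Then $m=(1+o(1))\,d\log_2\nu$, and
\[
k\le\frac{d\nu}{m}+O(d\log d)=(1+o(1))\frac{\nu}{\log_2\nu}.
\]
Hence $k!\le k^k\le2^{(1+o(1))\nu}$.

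In both cases $\Gamma(k)^{1-\eta}=O(2^{(1-\eta^2)\nu})$. So we can solve $j$-SAT in time $2^{(1-\eta^2)\nu}\nu^{O(1)}$ for every $j$, contradicting SETH.
\end{proof}

\begin{theo}\label{crossings}
For link diagrams with $n$ crossings, the HOMFLY-PT polynomial can be evaluated in time $2^{O(\sqrt n)}$ at an integral point, and in time $2^{O(\sqrt n\log n)}$ at a generic point. Assuming ETH, it cannot be evaluated in time $2^{o(\sqrt n)}$ at any integral point, or in time $2^{o(\sqrt n\log n)}$ at any generic point.
\end{theo}

\begin{proof}
Components without crossings contribute factors of $\delta$, and we disregard them. The first upper bound follows from Maria's algorithm \cite{Mar19}, which computes the $\mathfrak{sl}_N$ polynomial in time $2^{O(\sqrt n)}$ for fixed $N$. The second follows from Burton's algorithm \cite{Bur18}, which computes the HOMFLY-PT polynomial in time $2^{O(\sqrt n\log n)}$.

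For the lower bounds, take a $3$-CNF formula with $\mu$ occurrences of literals. For each variable that occurs, create $\ket0+\ket1$ and make one copy for each occurrence. Permute the resulting $\mu$ wires so that those belonging to the same clause are adjacent. Then evaluate and test each clause. The value of this network is the number of satisfying assignments. It has $O(\mu)$ coupons, and all its crossings come from the permutation.

At an integral point, realize the permutation with $O(\mu^2)$ crossings. Theorem~\ref{simulate} with $b=\lceil\sqrt\mu\rceil$ computes the value from $2^{o(\mu)}$ link diagrams with $O(\mu^2)$ crossings. An algorithm with running time $2^{o(\sqrt n)}$ would therefore contradict ETH.

At a generic point, we save crossings by carrying the bits in registers. Use Lemma~\ref{bigreg} with $d:=\lfloor\mu^{1/20}\rfloor$, so that $m=\Theta(d\log\mu)$. Divide the initial positions of the wires into $O(\mu^{1/3})$ intervals of length $O(\mu^{2/3})$, and do the same for their final positions. Realize the permutation in four stages:
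\begin{enumerate}
\item Within each initial interval, sort the wires according to their final intervals.
\item For each pair of an initial and a final interval, encode the wires going from the first to the second in as few registers as possible, padding the last register with copies of $\ket0$.
\item Permute the registers so that they are sorted by final interval.
\item Decode, discard the padding, and sort the wires within each final interval.
\end{enumerate}
This changes the value of the network only by a power of $\kappa$.

The number of registers is at most $\mu/m+O(\mu^{2/3})=O(\mu/m)$. Together they have $O(\mu d/m)=O(\mu/\log\mu)$ strands, so the third stage needs $O(\mu^2/\log^2\mu)$ crossings. Sorting within intervals needs $O(\mu^{5/3})$ crossings. Encoding and decoding need $O(\mu d^5)=O(\mu^{5/4})$ crossings and coupons.

Now apply Theorem~\ref{simulate} with $s=O(\mu^{5/4})$ and $b=\lceil\sqrt\mu\rceil$. We obtain $2^{O(\mu^{3/4}\log\mu)}$ link diagrams, each with
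\[
n=O(\mu^2/\log^2\mu)+O(\mu^{7/4})=O(\mu^2/\log^2\mu)
\]
crossings. Thus $\sqrt n\log n=O(\mu)$, and an algorithm with running time $2^{o(\sqrt n\log n)}$ would contradict ETH.
\end{proof}

\begin{cor}\label{jones}
Let $t$ be a nonzero algebraic number with $t^4\ne1$ and $t^6\ne1$. Put $\rho:=2\cos(\pi/\ell)$ if $t$ has finite order $\ell$, and $\rho:=2$ otherwise. On Morse diagrams of length $n$ and width $w$, the Jones polynomial can be evaluated at $t$ in time $\rho^w\,n^{O(1)}$. Assuming SETH, this is impossible for any smaller base.
\end{cor}

\begin{proof}
The Jones polynomial at $t$ is the evaluation with $q=-t^{-1/2}$ and $a=q^2$. The hypothesis on $t$ says that this point is integral, with $N=2$. Apply Theorem~\ref{width}.
\end{proof}

\begin{rem}
The diagrams produced by these reductions have many components and are not closed braids. We make no claim about the optimal exponents when the input is restricted to knots or to closed braids.
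\end{rem}

\begin{thebibliography}{LMS18b}

\bibitem[AJL09]{AJL09} D.~Aharonov, V.~Jones, and Z.~Landau. A polynomial quantum algorithm for approximating the Jones polynomial. \emph{Algorithmica}, 55, 2009.

\bibitem[BDR19]{BDR19} C.~Brand, H.~Dell, and M.~Roth. Fine-grained dichotomies for the Tutte plane and Boolean \#CSP. \emph{Algorithmica}, 81, 2019.

\bibitem[Bla00]{Bla00} C.~Blanchet. Hecke algebras, modular categories and 3-manifolds quantum invariants. \emph{Topology}, 39, 2000.

\bibitem[Bru17]{Bru17} J.~Brundan. Representations of the oriented skein category. arXiv:1712.08953.

\bibitem[Bur18]{Bur18} B.~A. Burton. The HOMFLY-PT polynomial is fixed-parameter tractable. In \emph{SoCG 2018}. arXiv:1712.05776.

\bibitem[CLN18]{CLN18} R.~Curticapean, N.~Lindzey, and J.~Nederlof. A tight lower bound for counting Hamiltonian cycles via matrix rank. In \emph{SODA 2018}.

\bibitem[Cur18]{Cur18} R.~Curticapean. Block interpolation: a framework for tight exponential-time counting complexity. \emph{Inform. and Comput.}, 261, 2018. arXiv:1511.02910.

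\bibitem[FLW02]{FLW02} M.~Freedman, M.~Larsen, and Z.~Wang. A modular functor which is universal for quantum computation. \emph{Comm. Math. Phys.}, 227, 2002.

\bibitem[IP01]{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.}, 62, 2001.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63, 2001.

\bibitem[JVW90]{JVW90} F.~Jaeger, D.~L. Vertigan, and D.~J.~A. Welsh. On the computational complexity of the Jones and Tutte polynomials. \emph{Math. Proc. Cambridge Philos. Soc.}, 108, 1990.

\bibitem[Kup15]{Kup15} G.~Kuperberg. How hard is it to approximate the Jones polynomial? \emph{Theory Comput.}, 11, 2015.

\bibitem[LMS18a]{LMS18a} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms}, 14, 2018.

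\bibitem[LMS18b]{LMS18b} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.}, 47, 2018.

\bibitem[Mar19]{Mar19} C.~Maria. Parameterized complexity of quantum invariants. arXiv:1910.00477.

\bibitem[MN23]{MN23} I.~Mannens and J.~Nederlof. A fine-grained classification of the complexity of evaluating the Tutte polynomial on integer points parameterized by treewidth and cutwidth. arXiv:2307.01046.

\bibitem[Mor02]{Mor02} H.~R. Morton. Skein theory and the Murphy operators. \emph{J. Knot Theory Ramifications}, 11, 2002.

\bibitem[MQ25]{MQ25} C.~Maria and H.~Queffelec. A fast algorithm for the Hecke representation of the braid group, and applications to the computation of the HOMFLY-PT polynomial and the search for interesting braids. arXiv:2512.06142.

\bibitem[MS90]{MS90} H.~R. Morton and H.~B. Short. Calculating the 2-variable polynomial for knots presented as closed braids. \emph{J. Algorithms}, 11, 1990.

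\bibitem[Tur90]{Tur90} V.~G. Turaev. Operator invariants of tangles, and $R$-matrices. \emph{Math. USSR-Izv.}, 35, 1990.

\bibitem[TW93]{TW93} V.~Turaev and H.~Wenzl. Quantum invariants of 3-manifolds associated with classical simple Lie algebras. \emph{Internat. J. Math.}, 4, 1993.

\bibitem[TZ25]{TZ25} K.~Tolmachov and H.~Zhylinskyi. Generalized Markov traces and Jucys--Murphy elements. arXiv:2507.19896.

\bibitem[Ver05]{Ver05} D.~Vertigan. The computational complexity of Tutte invariants for planar graphs. \emph{SIAM J. Comput.}, 35, 2005.

\bibitem[Wel93]{Wel93} D.~J.~A. Welsh. \emph{Complexity: Knots, Colourings and Counting}. Cambridge University Press, 1993.

\bibitem[Wen88]{Wen88} H.~Wenzl. Hecke algebras of type $A_n$ and subfactors. \emph{Invent. Math.}, 92, 1988.

\end{thebibliography}

\end{document}
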